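\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{defi}{Definition}[section]
\newtheorem{theo}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{coro}[defi]{Corollary}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cyl}{\mathrm{Cyl}}
\newcommand{\Sl}{\mathrm{Sl}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Card}{\mathrm{Card}}
\title{Counting Images without Accidental Parabolics\\ in Relatively Hyperbolic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize
\begin{center}{\bf Abstract. } Using cylinders that are stable on average, we count the conjugacy classes of images without accidental parabolic, in a relatively hyperbolic group, of all groups having a presentation of length $\ell$. There are at most $\ell^{C\ell}$. For virtually nilpotent peripheral subgroups we obtain the optimal bound $(C\ell)^{\ell/2}$. Finiteness extends to finitely generated groups when the peripheral subgroups are equationally noetherian, and it can fail for every other peripheral subgroup.
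\end{center}}

\vskip .5cm

Our starting point is a theorem of F.~Dahmani.

\begin{theo}(\cite{Dah})\label{theo;dah}
Up to conjugacy, a relatively hyperbolic group $\Gamma$ contains only finitely many images of a given finitely presented group $G$ by morphisms without accidental parabolic.
\end{theo}

It follows results of W.~Thurston \cite{Thur} on surface groups in Kleinian groups, and of M.~Gromov \cite{Gro} and T.~Delzant \cite{Del} on hyperbolic groups. It raises two questions. How many conjugacy classes can there be? Must $G$ be finitely presented?

On the first question, the proof in \cite{Dah} provides generators whose length is polynomial in the size of a presentation of $G$. Sharp counts are known for surface groups in hyperbolic $3$-manifolds. Improving on J.~Masters \cite{Mas}, J.~Kahn and V.~Markovic \cite{KM} showed that a closed one has between $(cg)^{2g}$ and $(Cg)^{2g}$ classes of surface subgroups of genus at most $g$. X.~H.~Han, Z.~Rao and J.~Wan \cite{HRW} recently did the same for quasi-Fuchsian subgroups in the cusped case. Their upper bounds rest on pleated surfaces.

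On the second question, C.~Dru\c{t}u and M.~Sapir \cite{DS2} obtain finiteness for finitely generated groups with property FA. When $\Gamma$ is hyperbolic or toral relatively hyperbolic, Makanin--Razborov diagrams describe all morphisms from a finitely generated group \cite{Sela,WR,Groves}, and we claim no novelty for Theorem \ref{theo;fg} in these two cases.

By Bass--Serre theory, the definition of \cite{Dah} can be phrased as follows.

\medskip
{\bf Definition :} A morphism $h:G\to\Gamma$, with $G$ finitely generated, has an \emph{accidental parabolic} if $h(G)$ is parabolic, or if $G$ acts on a tree, without inversion or global fixed point, so that the image by $h$ of every edge stabilizer is finite or parabolic.
\medskip

The \emph{length} of a finite presentation is the sum of the lengths of its relators. Let $N_\Gamma(\ell)$ be the number of conjugacy classes of subgroups of $\Gamma$ that are images, without accidental parabolic, of \emph{some} group with a presentation of length at most $\ell$. We prove three theorems.

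\begin{theo}\label{theo;linear}
Let $\Gamma$ be relatively hyperbolic, with a word metric. There is a constant $C$ such that, for all $\ell\geq 2$, each class counted by $N_\Gamma(\ell)$ contains a subgroup generated by at most $C\ell$ elements of length at most $C\ell$. Moreover $N_\Gamma(\ell)\leq \ell^{C\ell}$.
\end{theo}

\begin{theo}\label{theo;sharp}
Let $\Gamma$ be relatively hyperbolic. There is a constant $C$ with the following properties.
\begin{enumerate}
\item If the peripheral subgroups are virtually nilpotent, in particular if there are none, then
$$N_\Gamma(\ell)\leq (C\ell)^{\ell/2}\qquad(\ell\geq2).$$
More precisely, the presentations with $a$ generators contribute at most $C^\ell a^a$ classes.
\item For arbitrary peripheral subgroups, the group of the closed orientable surface of genus $g\geq1$ has at most $(Cg)^{2g}$ conjugacy classes of images without accidental parabolic.
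\end{enumerate}
\end{theo}

Theorem \ref{theo;sharp} is optimal up to the value of $C$. The surface group of genus $2$ has asymptotically $2d\,(d!)^2$ subgroups of index $d$ \cite{MP}, at most $d$ in each conjugacy class. They have genus $d+1$, hence presentations of length $4d+4$. So $N_\Gamma(\ell)\geq(c\ell)^{\ell/2}$ for this group, and also for its free product with any given peripheral subgroups. The bound on lengths in Theorem \ref{theo;linear} is optimal too. Indeed the cyclic cover of degree $k$ of a closed fibered hyperbolic $3$-manifold has a presentation of length $O(k)$, and needs a generator of length at least $ck$.

A group $P$ is \emph{equationally noetherian} if every subset $W$ of a free group $F$ of finite rank has a finite subset $W_0$ such that each morphism $F\to P$ killing $W_0$ kills $W$. Linear groups are examples.

\begin{theo}\label{theo;fg}
\begin{enumerate}
\item If the peripheral subgroups of $\Gamma$ are equationally noetherian, Theorem \ref{theo;dah} holds for every finitely generated group $G$.
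\item If a finitely generated group $P$ is not equationally noetherian, there are a group $\Gamma$ hyperbolic relative to $P$, and a finitely generated group $G$, for which the conclusion of Theorem \ref{theo;dah} is false.
\end{enumerate}
\end{theo}

We also give a relative version (Theorem \ref{theo;rel}), which covers surfaces with cusps. One case is left open. For arbitrary peripheral subgroups and arbitrary $G$, we obtain the right order $\ell\log\ell$ for $\log N_\Gamma(\ell)$, but we do not know whether the coefficient $1/2$ persists.

Cylinders and slices are due to E.~Rips and Z.~Sela \cite{RS}, and their use for images of groups to Delzant. Cylinders with uniformly bounded holes exist in residually finite hyperbolic groups \cite{PSZ}, and such cylinders lead to linear estimates \cite{La1}. The idea that an averaged substitute suffices is due to N.~Lazarovich \cite{La2}, who uses weighted patterns to study subgroups of finite index; see \cite{LRS} for the relative case. We need actual paths, which we obtain from a random threshold on visual metrics. Our folding argument is in the tradition of \cite{BF,WW}.

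Section 1 sets up the graphs we use, and section 2 constructs the cylinders. Theorems \ref{theo;linear} and \ref{theo;sharp} are proved in section 3, and Theorem \ref{theo;fg} in section 4.

\section{Relatively Hyperbolic Groups.}

\subsection{Definitions}

Throughout, $\Gamma$ has a finite symmetric generating set $S$, with word metric $d_S$. It is hyperbolic relative to a finite, possibly empty, family of infinite subgroups $P_1,\dots,P_q$, the \emph{peripheral} subgroups, and $S\cap P_i$ generates $P_i$. A subgroup is \emph{parabolic} if it is conjugate into some $P_i$. The letter $C$ denotes a constant depending only on these data, and its value may change from line to line.

We use two standard graphs (see \cite{Hru}). The \emph{coned-off graph} $\hat\Gamma$ is the Cayley graph with an extra vertex for each peripheral coset $\gamma P_i$, joined to the elements of that coset. It is hyperbolic, and it is \emph{fine}: an edge lies in only finitely many circuits of each length. The \emph{relative length} of $\gamma$ is its distance to $1$ in $\hat\Gamma$.

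The \emph{cusped graph} $X$ of \cite{GM} is the Cayley graph with a combinatorial horoball glued along each peripheral coset. It is locally finite and hyperbolic. We write $|x-y|$ for its distance, and call the elements of $\Gamma$ its \emph{group vertices}. The \emph{depth} of a vertex is its distance to $\Gamma$. As $\Gamma$ is transitive on group vertices, their number in a ball, and their mutual $d_S$-distances, are bounded in terms of the radius.

We also recall that, for each $r$, the $r$-neighborhoods for $d_S$ of two distinct peripheral cosets meet in a set of uniformly bounded diameter (\cite{DS1}, Theorem 4.1).

\begin{lemma}(Geodesics of the cusped graph)\label{lem;geod}
Let $x,y\in\Gamma$ and let $[x,y]$ be a geodesic of $X$.
\begin{enumerate}
\item Two successive group vertices of $[x,y]$ are adjacent or lie in one peripheral coset.
\item For each $r$ there is $r'$, independent of $[x,y]$, such that any group vertex $r$-close to $[x,y]$ is $r'$-close to a group vertex of $[x,y]$.
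\item If $x$ and $y$ lie in one peripheral coset, $[x,y]$ has at most $C$ group vertices.
\end{enumerate}
\end{lemma}

{\it Proof : } The first point is clear. A geodesic of a horoball is at Hausdorff distance at most $4$ from a path made of two vertical segments and a horizontal segment of length at most $3$ (\cite{GM}, Lemma 3.10). So its points of depth at most $r$ are within $r+11$ of its ends, which gives the second point. For a large fixed $L$, the part of a horoball of depth at least $L$ is convex (\cite{GM}, Lemma 3.26). Let $x',y'$ be the vertices of depth $L$ vertically over $x,y$. Group vertices are at distance at least $L$ from $[x',y']$. Since the quadrilateral $(x,x',y',y)$ is thin, those of $[x,y]$ are at bounded distance from $x$ or $y$. $\square$

\subsection{Small sets, cells and links}

Let $R\geq1$ be a constant, to be fixed in section 2.2. A \emph{small set} is a non-empty subset of $\Gamma$ of $d_S$-diameter at most $R$. Let $\K$ be the graph whose vertices are the small sets and the peripheral cosets. Two distinct vertices are adjacent if at least one is a small set and their $d_S$-distance is at most $R$. It contains $\hat\Gamma$, with $\gamma$ seen as $\{\gamma\}$. The group $\Gamma$ has finitely many orbits of edges in $\K$. Stabilizers of small sets and of edges are finite, and stabilizers of cosets are parabolic.

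Suppose given a family of closed paths of $\K$, called \emph{cells}, invariant under $\Gamma$, cyclic permutation and reversal. The \emph{area} of a closed path is the least number of factors needed to write it, up to backtracks, as a product of loops $uc\bar u$ with $c$ a cell.

\begin{lemma}(Linear area)\label{lem;area}
There is a family of cells, with finitely many orbits, for which a closed path of length $k$ has area at most $Ck$.
\end{lemma}

{\it Proof : } In the hyperbolic graph $\hat\Gamma$ the circuits of bounded length have this property, and by fineness they form finitely many orbits. Call \emph{anchor} of a small set any of its singletons; a coset is its own anchor. There are finitely many orbits of edges of $\K$ equipped with an anchor at each end. For one edge in each orbit, connect the anchors by a path of $\hat\Gamma$. Add as cells the translates of the closed path formed by this path, the edge, and the edges leading to the anchors. With $k$ such cells, a closed path of length $k$ is converted into one of length at most $Ck$ in $\hat\Gamma$. $\square$

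\medskip
We fix such a family. Two oriented edges $\epsilon,\epsilon'$ with the same origin are \emph{neighbors} if $\bar\epsilon\epsilon'$ is a subpath of a cell. Two unoriented edges are neighbors if they have neighboring orientations. This defines a graph $\mathcal A$ whose vertices are the edges of $\K$. It has bounded valence, and $\Gamma$ acts on it with finite stabilizers and finite quotient.

The \emph{link} of a vertex $v$ of $\K$ is the graph of the neighbor relation on the oriented edges with origin $v$. For such an edge $\epsilon$, let $U_k(\epsilon)$ be the set of elements of $\Stab(v)$ that move $\epsilon$ by at most $k$ in the link. Note that $U_k(\epsilon)U_{k'}(\epsilon)\subset U_{k+k'}(\epsilon)$.

\begin{lemma}(Short chains of subgroups)\label{lem;chain}
Assume that the peripheral subgroups are virtually nilpotent. There is $d$ such that $\Card\, U_k(\epsilon)\leq Ck^d$ for all $\epsilon$ and $k\geq1$. For $k\geq2$, a strictly increasing chain of subgroups, each generated by a subset of $U_k(\epsilon)$, has at most $C\log k$ terms.
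\end{lemma}

{\it Proof : } We may take $\epsilon$ in a finite set of orbit representatives. The group $\Stab(v)$ acts on the link with finite stabilizers and finite quotient. So the elements of $U_k(\epsilon)$ have word length at most $Ck$ in this group, which has polynomial growth.

Given a chain $A_0<\dots<A_m$, choose $\gamma_j\in U_k(\epsilon)$ in $A_j\setminus A_{j-1}$. The $2^m$ products $\gamma_1^{\eta_1}\cdots\gamma_m^{\eta_m}$, with $\eta_j\in\{0,1\}$, are distinct: if two were equal, the last index $j$ where their exponents differ would satisfy $\gamma_j\in A_{j-1}$. They lie in $U_{mk}(\epsilon)$. Hence $2^m\leq C(mk)^d$. $\square$

\section{Cylinders with a random threshold}

We attach a path of $\K$ to each pair of elements of $\Gamma$. These paths depend on a real parameter, and triangles will have bounded area on average over this parameter.

\subsection{Cylinders}

Choose $\delta>0$ such that the Gromov products of $X$ satisfy $(x\cdot y)_v\geq\min\{(x\cdot z)_v,(z\cdot y)_v\}-\delta$. For $v,x,y\in\Gamma$, set $q_v(x,y)=2^{-(x\cdot y)_v/\delta}$ if $x\neq y$, and $q_v(x,x)=0$. Then $q_v(x,y)\leq2\max\{q_v(x,z),q_v(z,y)\}$. Let $\rho_v(x,y)$ be the infimum of $\sum q_v(x_{j-1},x_j)$ over finite chains from $x$ to $y$ in $\Gamma$. By Frink's lemma \cite{Fri}, this is a metric on $\Gamma$, and
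$$q_v/4\leq\rho_v\leq q_v.$$

\begin{defi}(Cylinders)
For $t\in I=[1/10,1/5]$ and $x,y\in\Gamma$, we set
$$\Cyl_t(x,y)=\{v\in\Gamma\mid\rho_v(x,y)>t\}.$$
\end{defi}

Cylinders are equivariant and symmetric in $x,y$, and $\Cyl_t(x,x)$ is empty. For $x\neq y$, the cylinder contains every group vertex of every geodesic $[x,y]$. Its points satisfy $(x\cdot y)_v\leq4\delta$. By Lemma \ref{lem;geod}, there is thus a constant $D\geq1$ such that, whatever the geodesic $[x,y]$, each point $v$ of the cylinder is $D$-close to a group vertex $\bar v$ of $[x,y]$. Call $|x-v|$ the \emph{height} of $v$. At most $C$ points of $\bigcup_t\Cyl_t(x,y)$ have a given height.

Given $x,y,z\in\Gamma$, let $m_x(t)$ be the least integer $m\geq0$ such that $\Cyl_t(x,y)$ and $\Cyl_t(x,z)$ have the same points of height less than $(y\cdot z)_x-m$. Define $m_y$ and $m_z$ similarly.

\begin{prop}(Stability on average)\label{prop;stable}
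One has $\int_I m_x(t)\,dt\leq C$.
\end{prop}

{\it Proof : } For $v\in\Gamma$, put $k(v)=(y\cdot z)_x-|x-v|$. Then $(y\cdot z)_v\geq k(v)$, so
$$|\rho_v(x,y)-\rho_v(x,z)|\leq\rho_v(y,z)\leq2^{-k(v)/\delta}.$$
The set of those $t$ for which $v$ lies in exactly one of the two cylinders has therefore measure at most $2^{-k(v)/\delta}$. It is non-empty for at most $C$ points $v$ of each height. Summing over the $v$ with $k(v)>m$, we see that $\{t\mid m_x(t)>m\}$ has measure at most $C2^{-m/\delta}$. It remains to sum over $m$. $\square$

\subsection{Slices and canonical paths}

We order a cylinder $A=\Cyl_t(x,y)$ by the method of \cite{RS}. Comparing $v,w\in A$ with $\bar v,\bar w$, we see that $|v-w|$ exceeds the difference of their heights by at most $4D$. Write $w\prec v$ if $|v-w|>4D$ and $|x-w|<|x-v|$. If $|v-w|>4D$, then $|\bar v-\bar w|>2D$, so the relation $\prec$ follows the order of $\bar v,\bar w$ on $[x,y]$. In particular, exchanging $x$ and $y$ reverses it. Set
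$$\pos_A(v)=\Card\{w\in A\mid w\prec v\}-\Card\{w\in A\mid v\prec w\}.$$
Suppose $|x-v'|>|x-v|+4D$. Then $v\prec v'$. Moreover $w\prec v$ implies $w\prec v'$, and $v'\prec w$ implies $v\prec w$. Thus $\pos_A(v')>\pos_A(v)$. In other words,
\begin{equation}\label{eq;pos}
\pos_A(v')\leq\pos_A(v)\ \Longrightarrow\ |x-v'|\leq|x-v|+4D.
\end{equation}

The \emph{slices} are the non-empty level sets $\sigma_1,\dots,\sigma_k$ of $\pos_A$, in increasing order. By (\ref{eq;pos}) they have diameter at most $8D$. We put
$$\Sl_t(x,y)=(\{x\},\sigma_1,\dots,\sigma_k,\{y\}).$$
This sequence is equivariant, and $\Sl_t(y,x)$ is its reverse.

\begin{lemma}(Consecutive slices)\label{lem;consec}
There is a constant $R_0$ such that slices have $d_S$-diameter at most $R_0$, and two consecutive terms of $\Sl_t(x,y)$ are $R_0$-close for $d_S$, either to each other or to one peripheral coset.
\end{lemma}

{\it Proof : } We may assume $x\neq y$. As $x\in A$, (\ref{eq;pos}) shows that $\sigma_1$ is $4D$-close to $x$, and likewise $\sigma_k$ is close to $y$. Let $v\in\sigma_j$ and $v'\in\sigma_{j+1}$ have heights $b$ and $b'$. Then $b\leq b'+4D$. If $b'\leq b+20D$, we get $|v-v'|\leq24D$.

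Otherwise, let $u$ be the last group vertex of $[x,y]$ of height at most $b+4D$, and let $u'$ be the next one. By (\ref{eq;pos}), $\pos_A(u')>\pos_A(v)$. Hence $\pos_A(u')\geq\pos_A(v')$, and $u'$ has height at least $b'-4D$. Comparison with $\bar v$ and $\bar v'$ shows that $u$ has height at least $b-D$, and $u'$ at most $b'+D$. So $|u-v|\leq6D$ and $|u'-v'|\leq6D$. The vertices $u,u'$ are not adjacent, and therefore lie in one peripheral coset. $\square$

\medskip
We now fix $R\geq R_0$ so large that, when two consecutive terms are more than $R$ apart, the coset in Lemma \ref{lem;consec} is unique. This is possible because neighborhoods of distinct cosets have bounded intersection.

The \emph{canonical path} $c_t(x,y)$ of $\K$ visits the terms of $\Sl_t(x,y)$ in order. Between two distinct consecutive terms it follows the edge joining them if there is one, and otherwise the two edges through this coset. Canonical paths are equivariant, and $c_t(y,x)$ is the reverse of $c_t(x,y)$.

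\begin{theo}(Triangles of slices)\label{theo;slices}
For all $x,y,z\in\Gamma$ and $t\in I$, there are decompositions
$$\Sl_t(x,y)=(\alpha_x,\mathcal H_z,\bar\alpha_y),\quad\Sl_t(y,z)=(\alpha_y,\mathcal H_x,\bar\alpha_z),\quad\Sl_t(z,x)=(\alpha_z,\mathcal H_y,\bar\alpha_x),$$
where the bar denotes reversal and the sequences $\alpha_x,\alpha_y,\alpha_z$ are non-empty. The three \emph{holes} $\mathcal H_x,\mathcal H_y,\mathcal H_z$ have at most $C(1+m_x(t)+m_y(t)+m_z(t))$ terms.
\end{theo}

{\it Proof : } Put $r_x=(y\cdot z)_x-m_x(t)$. The cylinders $A=\Cyl_t(x,y)$ and $A'=\Cyl_t(x,z)$ agree below height $r_x$. For $v\in A$ we have
$$\pos_A(v)+\Card A=\Card\{w\in A\mid w\prec v\}+\Card\{w\in A\mid v\not\prec w\}.$$
If $v$ has height less than $r_x-4D$, both sets on the right lie below height $r_x$, and are unchanged when $A$ is replaced by $A'$. So $\pos_A-\pos_{A'}$ is constant below height $r_x-4D$.

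Let $\alpha_x$ consist of $\{x\}$ followed by the slices of $A$, up to the last one containing a point of height less than $r_x-8D$ (no slice, if there is no such point). By (\ref{eq;pos}), all these slices lie below height $r_x-4D$. The same holds for $A'$, so $A'$ yields the same sequence $\alpha_x$. Define $\alpha_y$ and $\alpha_z$ in the same way.

We have $r_x+r_y=|x-y|-m_x-m_y$. By the triangle inequality, no slice belongs to both $\alpha_x$ and $\alpha_y$. A point $v$ of a remaining slice of $A$ satisfies $|x-v|\geq r_x-8D$ and $|y-v|\geq r_y-8D$. Also $|x-v|+|v-y|\leq|x-y|+2D$. Its height thus lies in an interval of length $m_x+m_y+18D$, and there are at most $C$ points of each height. $\square$

\begin{coro}(A good threshold)\label{coro;good}
Consider closed polygons $(\gamma_0,\dots,\gamma_k=\gamma_0)$ in $\Gamma$, with $\ell$ sides in all. For some $t\in I$, the closed paths $c_t(\gamma_0,\gamma_1)\cdots c_t(\gamma_{k-1},\gamma_k)$ have total area at most $C\ell$. If the polygons are triangles, we can also require that their holes have at most $C\ell$ terms in all.
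\end{coro}

{\it Proof : } Cut the polygons into the triangles $(\gamma_0,\gamma_{j-1},\gamma_j)$. By Proposition \ref{prop;stable}, for some $t$ the sum of all their numbers $m_x,m_y,m_z$ is at most $C\ell$. If the holes of a triangle have $m$ terms, its closed path is conjugate, up to backtracks, to one of length at most $2(m+3)$. We conclude by Lemma \ref{lem;area}. $\square$

\section{Image of a finitely presented group}

Let $G=F/N$, where $F$ is free on $x_1,\dots,x_a$ and $N$ is normally generated by relators of total length at most $\ell$. Let $h:G\to\Gamma$ have no accidental parabolic, and put $H=h(G)$. We also write $h$ for the morphism $F\to\Gamma$. Every generator occurs in a relator, for otherwise $G$ would have a free factor $\Z$. So $a\leq\ell$.

\subsection{The tree $\T$}

The prefixes of a relator define a closed polygon in $\Gamma$. Choose $t$ by Corollary \ref{coro;good} for these polygons. Let $o$ be the base vertex of the Cayley tree of $F$. Subdivide this tree and map it equivariantly to $\K$, sending the edge from $o$ to $x_io$ onto $c_t(1,h(x_i))$, or onto a backtrack if $h(x_i)=1$.

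For a relator $r$, let $p_r$ be the path from $o$ to $ro$. Up to backtracks, its image is a product of conjugates of cells, with at most $C\ell$ cells for all the relators together. Attach at $o$ a new arc $p'_r$ mapped onto this product, and attach all its $F$-translates.

We obtain a tree $\T$ with a free action of $F$, and an equivariant map $\phi:\T\to\K$ sending edges to edges. The image of each of the paths $p'_r$ and $\bar p_rp'_r$ can be emptied by successive deletions of backtracks and cells. Fix $n=C\ell$, with $n\geq a$, greater than the total length of the deleted cells.

\subsection{Folding}

Let $T_0$ be the barycentric subdivision of $\T$. We call the vertices of $\T$ \emph{points}, and the midpoints of its edges \emph{blocks}. An oriented edge $e$ of $\T$ stands for the edge of $T_0$ between its origin and its midpoint. To \emph{join} two edges having a common end is to fold them together, and to do the same with all their $F$-translates. The result is again an $F$-tree \cite{BF}, bipartite with points and blocks.

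We perform the deletions one at a time, and accompany each by joins. At any stage, what remains of a path is a sequence of oriented edges of $\T$. We maintain the following property. In the current tree, the end of each edge is identified with the origin of the next, and the extremities of the sequence are identified with those of the original path.

When $e_1\cdots e_k$ is deleted, we first join $\bar e_j$ with $e_{j+1}$ for $1\leq j<k$; these edges share a point. Then $e_1,\dots,e_k$ all lie in one block, and we join $e_1$ with $\bar e_k$. This identifies the origin of $e_1$ with the end of $e_k$, so the property persists. Once a path is emptied, its extremities are identified.

Let $T_i$ be the tree obtained after $i$ joins, and $T$ the last one. We view its edges as classes of oriented edges of $\T$, and its blocks as classes of unoriented edges. In every join $(e,e')$, the edges $\phi(e)$ and $\phi(e')$ have the same origin, so $\phi$ remains defined on points. They are equal if the join comes from a backtrack. If it comes from a cell they are neighbors, and we speak of a \emph{corner join}. There are fewer than $n$ corner joins.

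The graph $T_0/F$ has first Betti number $a$. A join either leaves the quotient graph unchanged, or folds two of its edges together. So this number never increases, and it drops whenever the two folded edges have the same two ends.

\begin{lemma}(The image is carried by a block)\label{lem;block}
Either $H$ fixes a small set, or $H=h(\Stab_F(\beta))$ for a block $\beta$ of $T$.
\end{lemma}

{\it Proof : } In $T$, both $o$ and $ro$ are identified with the tip of $p'_r$. So $N$ is generated by elliptic elements, and $T/N$ is a tree, on which $G$ acts. An edge stabilizer fixes a point, so its image by $h$ fixes a vertex of $\K$, and is finite or parabolic. Hence $G$ fixes a vertex of $T/N$, and $H$ is the image of the stabilizer of a vertex of $T$. If this vertex is a point, $H$ fixes a vertex of $\K$, which is a small set because $H$ is not parabolic. $\square$

\medskip
In the first case, a conjugate of $H$ lies in the ball of radius $R$. This accounts for at most $C$ classes, and from now on we assume the second case.

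\subsection{Generators of the image}

Let $\Theta_i$ be the graph whose vertices are the unoriented edges of $\T$, with an edge for each $F$-translate of each of the first $i$ joins. Its components are the blocks of $T_i$, and $F$ acts freely on it. Let $\Theta$ be the last of these graphs.

Build a maximal forest of $\Theta/F$ by examining the joins in order, and keeping those that connect two different components. It restricts to a maximal forest of each $\Theta_i/F$. Lift to $\beta$ the tree of this forest that lies under $\beta$. Let $\tilde\Delta$ be the vertex set of the lift, and $\Delta=\phi(\tilde\Delta)$. Only corner joins change the value of $\phi$. So $\Delta$ is a connected subset of $\mathcal A$ with at most $n$ elements. As $\mathcal A$ has bounded valence and finite quotient,
\begin{equation}\label{eq;delta}
\mbox{there are at most $C^n$ possibilities for $\Delta$, up to translation.}
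\end{equation}
Let $\Delta^+$ be the union of $\Delta$ and its neighbors.

Suppose that the $i$-th join $(e,e')$ has a translate in $\beta$ and is not in the forest. Translate it so that $e\in\tilde\Delta$, and let $\beta_i$ be the block of $e$ in $T_{i-1}$. Choose any $g_i\in F$ such that $g_i\beta_i$ is the block of $e'$ in $T_{i-1}$. The \emph{standard} choice is the element with $g_i^{-1}e'\in\tilde\Delta$. In that case $h(g_i)$ takes an edge of $\Delta$ into $\Delta^+$.

\begin{lemma}(Generators)\label{lem;gen}
Whatever the choices, $\Stab_F(\beta)$ is generated by the $g_i$, and $\Stab_F(\beta_i)$ is generated by some of the $g_j$ with $j<i$.
\end{lemma}

{\it Proof : } For the standard choices, these are the usual generators of the deck group of a covering of graphs, associated with a maximal tree. Another choice of $g_i$ differs from the standard one by an element of $\Stab_F(\beta_i)$, so the general case follows by induction on $i$. $\square$

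\medskip
{\it Proof of Theorem \ref{theo;linear} : } By Lemma \ref{lem;gen}, $H$ is generated by its intersection with
$$\Sigma=\{\gamma\in\Gamma\mid\gamma\Delta^+\cap\Delta^+\neq\emptyset\}.$$
This set has at most $Cn^2$ elements. Conjugate $H$ so that $\Delta$ contains one of finitely many fixed edges. The elements of $\Sigma$ move that edge by at most $Cn$ in $\mathcal A$, so they have word length at most $Cn$.

In each $H$-orbit meeting $\Delta^+$, choose a representative in $\Delta^+$. Take the elements of $H$ fixing a representative and, for each edge of $\Delta^+$, one element of $H$ taking its representative to it. These at most $Cn$ elements of $\Sigma$ generate $H\cap\Sigma$, hence $H$. With (\ref{eq;delta}), we get $N_\Gamma(\ell)\leq C^n(Cn^2)^{Cn}\leq\ell^{C\ell}$. $\square$

\subsection{The sharp count}

We now choose the $g_i$ with more care. Write $[e]$ for the edge of $T_{i-1}$ containing $e$. The joins $(e,e')$ considered above are of three kinds.

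\medskip
{\bf First kind :} $e$ and $e'$ lie in the same block of $T_{i-1}$. We take $g_i=1$.

\medskip
In the two other kinds, $[e]$ and $[e']$ share a point. Their blocks are distinct, but lie in one orbit, since the join is not in the forest.

\medskip
{\bf Second kind :} $[e]$ and $[e']$ lie in different orbits. The first Betti number of the quotient then drops, so there are at most $a$ such joins. We make the standard choice, so that $h(g_i)\in\Sigma$.

\medskip
{\bf Third kind :} $[e]$ and $[e']$ lie in the same orbit. Let $\Lambda_i$ be the graph defined like $\Theta_i$, but on the \emph{oriented} edges of $\T$. Its components are the edges of $T_i$. The \emph{weight} of such a component is the number of corner joins in its image in $\Lambda_i/F$. The weight $w$ of our join is that of $\lambda=[e]$. Write $F_\lambda$ for the stabilizer of $\lambda$.

Some element of $F$ takes $e'$ into $\lambda$. By lifting a simple path of the connected graph $\lambda/F_\lambda$, we find $g_i$ such that $g_i^{-1}e'$ is connected to $e$ in $\lambda$ through at most $w$ corner joins. Then $g_i[e]=[e']$, so $g_i$ is an admissible choice, and it fixes the common point. Moreover
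$$h(g_i)\in U_{w+1}(\phi(e)).$$
Call the join \emph{effective} if $h(g_i)\notin h(F_\lambda)$. Since $F_\lambda\subset\Stab_F(\beta_i)$, Lemma \ref{lem;gen} shows that $H$ is generated by the $h(g_i)$ coming from joins of the second kind and from effective joins.

\begin{lemma}(Few effective joins)\label{lem;effective}
Assume that the peripheral subgroups are virtually nilpotent. For each $k\geq0$, at most $C(k+1)2^{-k}n$ effective joins have weight in $[2^k,2^{k+1})$.
\end{lemma}

{\it Proof : } Associate with such a join the component $\lambda/F_\lambda$ of $\Lambda_{i-1}/F$. Any two of these components are nested or disjoint. Two disjoint ones cannot lie in a third, whose weight would be at least $2^{k+1}$. So they form chains, whose largest terms are disjoint. There are at most $2^{-k}n$ chains.

Consider the effective joins $i_1<\dots<i_m$ of one chain. Choose an oriented edge $e_0$ of $\T$ over its smallest term, and let $\lambda_j$ be the edge of $T_{i_j-1}$ containing $e_0$. After a join of the third kind, $g_i$ stabilizes the edge containing $e$. By effectiveness, the groups $h(F_{\lambda_j})$ are therefore strictly increasing. The generators of $F_{\lambda_j}$ given by a maximal tree of $\lambda_j/F_{\lambda_j}$ have their images in $U_{2^{k+2}}(\phi(e_0))$. Lemma \ref{lem;chain} gives $m\leq C(k+1)$. $\square$

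\medskip
{\it Proof of Theorem \ref{theo;sharp} (1) : } Fix $\Delta$. We use the fact that a set of cardinality at most $M$ has at most $(3M/m)^m$ subsets of cardinality at most $m$, for real numbers $0<m\leq M$.

For the joins of the second kind, we choose at most $a$ elements of $\Sigma$. As $(n/a)^a\leq3^n$, the number of choices is at most
\begin{equation}\label{eq;second}
(Cn^2/a)^a=a^a\,C^a(n/a)^{2a}\leq C^na^a.
\end{equation}

The effective joins of weight $0$ give a subset of the union of the sets $U_1(\epsilon)$, where $\epsilon$ ranges over the orientations of the edges of $\Delta$. This leaves at most $C^n$ choices.

Those of weight in $[2^k,2^{k+1})$ give at most $C(k+1)2^{-k}n$ elements of the union of the sets $U_{2^{k+1}}(\epsilon)$. By Lemma \ref{lem;chain}, this union has at most $C2^{dk}n$ elements. This leaves at most $\exp(C(k+1)^22^{-k}n)$ choices, and the product over $k$ is at most $C^n$.

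Together with (\ref{eq;delta}), we get at most $C^\ell a^a$ classes. The data we have counted do not refer to the relators, so the bound holds for all presentations at once.

Finally, a generator that occurs exactly once in the relators can be removed together with its relator. We may thus assume that each generator occurs at least twice, so that $a\leq\ell/2$. Summing over $a$ gives $N_\Gamma(\ell)\leq(C\ell)^{\ell/2}$. $\square$

\subsection{Surfaces}

{\it Proof of Theorem \ref{theo;sharp} (2) : } We use the presentation with $a=2g$ generators and one relator $r$ of length $4g$. By (\ref{eq;delta}) and (\ref{eq;second}), it suffices to show that no join is effective.

View the surface as a polygon with identified sides. Draw $p'_r$, if it is non-empty, as a simple loop in the polygon, based at its initial corner. It cuts the polygon into two discs, bounded by $p'_r$ and $\bar p_rp'_r$. This defines an equivariant map from $\T$ to the universal cover of the surface.

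Draw each join as a chord between its two half-edges, in the corresponding disc. Each deletion removes consecutive terms of what remains of a path, so these chords can be drawn disjoint. Every half-edge of $\T/F$ occurs twice in the two paths, and each occurrence is used by exactly one join. The chords therefore form disjoint simple closed curves.

The half-edges along a lift of such a curve all have their origin over the same vertex of $\K$. So the stabilizer of the lift has finite or parabolic image. If the curve were essential, $G$ would split over this stabilizer, and $h$ would have an accidental parabolic. Hence all lifts have trivial stabilizer in $G$. Each edge $\lambda$ of each $T_i$ lies along one lift, so $h(F_\lambda)=1$. But an effective join would create an edge stabilizer with non-trivial image. $\square$

\medskip
To treat surfaces with cusps, suppose that $G$ comes with subgroups $G_1,\dots,G_m$, each generated by a finite list of non-empty words. Let $\ell$ count the letters of these words as well as those of the relators. Consider the morphisms that send each $G_j$ to a parabolic subgroup. In the definition of an accidental parabolic, allow only trees in which each $G_j$ fixes a vertex.

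\begin{theo}(Relative version)\label{theo;rel}
In this setting Theorem \ref{theo;linear} still holds. So does the bound $C^\ell a^a$, if the peripheral subgroups are virtually nilpotent.
\end{theo}

{\it Proof : } As before, $a\leq\ell$. Choose a peripheral coset $v_j$ fixed by $h(G_j)$, and $\gamma_j\in v_j$. Attach to $o$ an arc, with tip $o_j$, mapped onto $c_t(1,\gamma_j)$ followed by the edge to $v_j$, and attach its translates. For a word $w$ of the $j$-th list, the path from $o_j$ to $wo_j$ has closed image. Its area is at most the sum of two areas. One is that of the polygon $(\gamma_j,1,\dots,h(w),h(w)\gamma_j,\gamma_j)$ through the prefixes of $w$; we include this polygon when choosing $t$. The other is that of $c_t(\gamma_j,h(w)\gamma_j)$ closed up through $v_j$. This loop has bounded length by Lemma \ref{lem;geod} (3).

Treat the paths from $o_j$ to $wo_j$ like the paths $p_r$, leaving $N$ unchanged. Then $G_j$ fixes a point of $T/N$. So Lemma \ref{lem;block} holds, and the rest of the argument is unchanged. $\square$

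\section{Image of a finitely generated group}

\subsection{Quotients of bounded complexity}

\begin{lemma}(Bounded quotients)\label{lem;quot}
Let $G_0$ be finitely presented. There are a constant $B$ and a finite list $\mathcal L$ of groups with chosen finite generating sets, with the following property. Every morphism $h:G_0\to\Gamma$ factors as $G_0\twoheadrightarrow Q\to\Gamma$, where $Q$ is the fundamental group of a finite graph of groups in which:
\begin{enumerate}
\item each edge group is mapped injectively into the stabilizer of a small set;
\item each vertex group is identified with a member of $\mathcal L$ whose chosen generators are mapped, after one conjugation in $\Gamma$, to elements of relative length at most $B$.
\end{enumerate}
\end{lemma}

{\it Proof : } Here ``bounded'' means in terms of $G_0$ and $\Gamma$ only. Take a presentation whose relators have length $3$, and choose $t$ by Corollary \ref{coro;good}. Subdivide each edge $(g,g')$ of the Cayley graph of $G_0$, labelling its successive vertices by the terms of $\Sl_t(h(g),h(g'))$. Then subdivide once more at midpoints.

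At each corner of each triangle, fold together the two initial segments labelled by the sequence $\alpha$ of Theorem \ref{theo;slices}; do this equivariantly. What remains of the boundary of a triangle is a closed path of bounded length, which we call a \emph{contour}. Folds are surjective on fundamental groups, so the contours normally generate the fundamental group of the folded graph.

Let $K$ be the normal subgroup generated by the elements of $\ker h$ that fix a vertex. Put $Q=G_0/K$, and let $Y$ be the quotient of the folded graph by $K$. As $K$ is generated by elements with fixed points, the contours still normally generate $\pi_1(Y)$. The stabilizer in $Q$ of a vertex of $Y$ embeds in $\Gamma$. It preserves one label, or a pair of labels in the case of a midpoint, so it has bounded order.

Collapse to a point each component of the union of the contours. We obtain a tree, with finite quotient by $Q$, whose edge stabilizers satisfy the first condition. A vertex stabilizer $L$ is the stabilizer of such a component, or of a single vertex of $Y$. This subgraph becomes simply connected when its contours are filled. It has a bounded number of $L$-orbits of edges and of contours, and vertex stabilizers of bounded order. The presentation associated with this action \cite{Bro} thus has boundedly many generators and bounded length, and its generators move a base vertex by a bounded distance. Consecutive labels are at distance at most $2$ in $\K$, and the second condition follows. $\square$

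\subsection{Equationally noetherian peripheral subgroups}

We prove Theorem \ref{theo;fg} (1). Let $\mathcal E$ be a finite set of representatives, up to conjugacy, of the $P_i$ and of the subgroups of stabilizers of small sets. For $E\in\mathcal E$, put
$$\Gamma_E=\langle\Gamma,\tau\mid[\tau,E]=1\rangle=\Gamma*_E(E\times\Z).$$
This group is hyperbolic relative to $E\times\Z$ and the $P_i$ other than $E$. For peripheral $E$ this is \cite{Dcomb}, Theorem 0.1, and for finite $E$ it is the standard case of an amalgam over a finite group. These subgroups are equationally noetherian, as this property passes to finite direct products. D.~Groves and M.~Hull \cite{GH} proved that a group hyperbolic relative to equationally noetherian subgroups is equationally noetherian. So each $\Gamma_E$ is.

Let $G$ be finitely generated. Keeping finitely many of its relators, we find a finitely presented group $G_0\twoheadrightarrow G$ such that every morphism from $G_0$ to any $\Gamma_E$, and in particular to $\Gamma$, factors through $G$. Let $\mathcal L$ and $B$ be given by Lemma \ref{lem;quot} for $G_0$.

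\begin{lemma}(No edges)\label{lem;noedge}
If $h:G\to\Gamma$ has no accidental parabolic, then the induced morphism $G_0\to\Gamma$ is conjugate to $f\circ\pi$, where $\pi:G_0\to L$ is onto, $L\in\mathcal L$, and $f$ sends the generators of $L$ to elements of relative length at most $B$.
\end{lemma}

{\it Proof : } Among the factorizations satisfying both conditions of Lemma \ref{lem;quot}, take one with the fewest edges, and write $h$ also for $Q\to\Gamma$. Suppose that there is an edge, with group $J$. After conjugating $h$, we have $h(J)=E\in\mathcal E$. We bend $h$ into a morphism $h^\tau:Q\to\Gamma_E$.

If the edge does not separate, then $Q=A*_J$, with a stable letter $s$ conjugating $J$ into $A$. We set $h^\tau=h$ on $A$ and $h^\tau(s)=h(s)\tau$.

If it separates, then $Q=A*_JA'$. We set $h^\tau=h$ on $A$ and $h^\tau=\tau h\tau^{-1}$ on $A'$. If $h(A')$ were equal to $E$, the retraction $(h|_J)^{-1}\circ h$ of $A'$ onto $J$ would give a factorization through $A$, with fewer edges. The same goes for $h(A)$. So there are $u\in A$ and $u'\in A'$ with images outside $E$.

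Thus $h^\tau(s)$, or $h^\tau(uu')$, is hyperbolic in the Bass--Serre tree of the HNN extension $\Gamma_E$. The morphism $G_0\to Q\to\Gamma_E$ factors through $G$, so $G$ acts on this tree without fixed point. Composing with the retraction $\tau\mapsto1$, we see that $h$ sends edge stabilizers into conjugates of the finite group $E$. This is an accidental parabolic, a contradiction. $\square$

\medskip
Assume now that there are morphisms $h_k:G\to\Gamma$, $k\geq1$, without accidental parabolic and with pairwise non-conjugate images. After conjugation and extraction, they induce $f_k\circ\pi_k$ on $G_0$, with the same group $L$. Fix a non-principal ultrafilter $\omega$. Let $f_\omega=(f_k)$ be the morphism from $L$ to the ultrapower $\Gamma^\omega$, and $L'$ its image. Each coordinate $f_j\circ\pi_k$ factors through $G$. Hence $f_\omega\circ\pi_k$ induces a surjection $G\to L'$, for every $k$.

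Let $Y$ be the component containing $\hat\Gamma$ in the ultrapower of the graph $\hat\Gamma$. The bound $B$ ensures that $L'$ preserves $Y$. Call \emph{piece} a class of edges of $Y$ for the relation ``being equal or on a common circuit''. As in any connected graph, the incidence graph of vertices and pieces is a tree. Every edge of $Y$ is a $\Gamma^\omega$-translate of an edge of $\hat\Gamma$. By fineness, a circuit of $Y$ through an edge of $\hat\Gamma$ lies in $\hat\Gamma$. So every piece lies in a translate of $\hat\Gamma$. There are three cases for the action of $L'$ on this tree.

If $L'$ fixes a piece, we conjugate in $\Gamma^\omega$ so that the piece lies in $\hat\Gamma$. Each generator of $L'$ then takes an edge of $\hat\Gamma$ to an edge of $\hat\Gamma$. As edge stabilizers are finite, it is a constant sequence modulo $\omega$. So $\omega$-almost all the groups $f_k(L)$ are conjugate, a contradiction.

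If $L'$ fixes a vertex of $Y$, then $\omega$-almost all the groups $f_k(L)$ are trivial or parabolic, again a contradiction.

Otherwise $L'$ splits non-trivially over a subgroup $J$ fixing a vertex of $Y$. Write this vertex as $(\gamma_kv)$, where the stabilizer $E$ of $v\in\hat\Gamma$ is trivial or one of the $P_i$. Consider the free group on the generators of $L$ and one more letter $u$. Let $W$ consist of the words in the generators that are trivial in $L'$, and of the commutators $[u,w]$ where $w$ represents an element of $J$. Map this free group to $\Gamma_E$ by $f_k$ and $u\mapsto\gamma_k\tau\gamma_k^{-1}$.

Each element of $W$ is killed for $\omega$-almost all $k$. As $\Gamma_E$ is equationally noetherian, all of $W$ is killed for some $k$. For this $k$, we have $f_k=f'\circ f_\omega$ with $f':L'\to\Gamma$, and $f'(J)$ commutes with $\gamma_k\tau\gamma_k^{-1}$. By Britton's lemma, $f'(J)\subset\gamma_kE\gamma_k^{-1}$. Since $h_k$ is the composition of a surjection $G\to L'$ with $f'$, it has an accidental parabolic. This last contradiction ends the proof. $\square$

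\subsection{The other peripheral subgroups}

We prove Theorem \ref{theo;fg} (2). If $P$ is not equationally noetherian, it is infinite. By induction we find elements $w_1,w_2,\dots$ of a free group $F(x_1,\dots,x_m)$, and morphisms $f_k$ from this group to $P$, such that
$$f_k(w_j)=1\ \mbox{ for }j<k,\qquad f_k(w_k)\neq1.$$

\subsubsection{The group $\Gamma$}

We use the construction of Rips \cite{Rips} over the free product $P*\langle b\rangle*\langle c\rangle*\langle z\rangle$. Let $y_1,\dots,y_p$ list finitely many non-trivial generators of $P$, and the four elements $z^{\pm1}bz^{\mp1}$, $z^{\pm1}cz^{\mp1}$. Let $\Gamma$ be the quotient by the relators
$$y_j\,bc^{100j+1}\,bc^{100j+2}\cdots bc^{100j+100}\qquad(1\leq j\leq p).$$
They have more than $200$ syllables. A syllable $c^{\pm i}$ with $i>100$ determines a relator and a position in it, so pieces have at most $6$ syllables. Hence the condition $C'(1/6)$ holds.

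By Greendlinger's lemma (\cite{LS}, V.9), a non-trivial element of the kernel contains more than half of a relator. So $P*\langle b\rangle*\langle z\rangle$ embeds in $\Gamma$. The same lemma gives a linear relative isoperimetric inequality, so $\Gamma$ is hyperbolic relative to the four factors. The cyclic factors can be discarded (\cite{Os1}, Theorem 2.40), and $\Gamma$ is hyperbolic relative to $P$.

The subgroup $M=\langle b,c\rangle$ is normal and contains $P$, and $\Gamma/M\simeq\Z$ is generated by $z$. So $M$ contains all finite and all parabolic subgroups. The group $H_k=\langle b,c,z^k\rangle$ has index $k$ in $\Gamma$. These groups are therefore pairwise non-conjugate, and none is parabolic.

\begin{lemma}(Normal subgroups)\label{lem;normal}
Every non-trivial normal subgroup of $H_k$ contains a non-parabolic element of infinite order, and has trivial centralizer in $H_k$.
\end{lemma}

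{\it Proof : } An element of a finite normal subgroup commutes with a subgroup of finite index of $P$, so it lies in $P$ by almost malnormality. It also commutes with a non-trivial power of $z$, so it is trivial. The action of $H_k$ on the relative Cayley graph is acylindrical and non-elementary. Hence any infinite normal subgroup contains two independent loxodromic elements (\cite{Os2}, Proposition 5.2 and Lemma 7.1). Its centralizer is then finite and normal, hence trivial. $\square$

\subsubsection{The group $G$}

Let $F$ be free on $b,c,u,x_1,\dots,x_m$. Define $h_k:F\to\Gamma$ by
$$b\mapsto b,\qquad c\mapsto c,\qquad u\mapsto z^k,\qquad x_i\mapsto f_k(x_i).$$
Its image is $H_k$. Set $G=F/\bigcap_k\ker h_k$. It remains to show that $h_k:G\to\Gamma$ has no accidental parabolic.

In $G$, put $K=\ker h_k$ and $W=\bigcap_{j\neq k}\ker h_j$. These normal subgroups meet trivially, so they commute. We claim that $h_k(W)\neq1$. The normal closure of $w_k$ is killed by all $h_j$ with $j>k$, and not by $h_k$. For $j<k$, let $v_j$ be a word in $b,c$ equal to $z^jbz^{-j}$ in $\Gamma$. Then $ubu^{-1}v_j^{-1}$ is killed by $h_j$ and not by $h_k$. By Lemma \ref{lem;normal}, the commutator of two non-trivial normal subgroups of $H_k$ is non-trivial. So the iterated commutator of the normal closure of $w_k$ with $\ker h_1,\dots,\ker h_{k-1}$ has non-trivial image by $h_k$. It lies in $W$, which proves the claim.

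Suppose that $G$ acts minimally on a tree $T$, not a point, and that edge stabilizers have finite or parabolic image by $h_k$. By Lemma \ref{lem;normal}, the kernel of the action lies in $K$. As $H_k$ is not virtually cyclic, $T$ is not a line.

Let $V$ be a normal subgroup of $G$ with $h_k(V)\neq1$. By Lemma \ref{lem;normal}, some element of $V$ fixes no edge. If all elements of $V$ were elliptic, $V$ would fix a vertex, hence all of $T$, or each of its elements would fix a ray. So $V$ contains hyperbolic elements. The union of their axes is the minimal subtree of $V$. It is $G$-invariant, so it equals $T$.

Apply this to $V=W$. The group $K$ acts by translations on each axis of $W$. There are at least two distinct axes, so no element of $K$ is hyperbolic. Thus $K$ fixes all these axes pointwise, and the action factors through $H_k$.

Apply it now to $V=h_k^{-1}(M)$. We find that $M$ acts minimally on $T$. Being finitely generated, it has finitely many orbits of edges. Some non-trivial power of $z^k$ therefore takes an edge into its own $M$-orbit, and the stabilizer of this edge in $H_k$ is not contained in $M$. But this stabilizer is finite or parabolic, a contradiction. $\square$

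{\footnotesize
\begin{thebibliography}{99}
\bibitem{BF} M.~Bestvina, M.~Feighn, \emph{Bounding the complexity of simplicial group actions on trees}, Invent. Math. 103 (1991).
\bibitem{Bro} K.~Brown, \emph{Presentations for groups acting on simply-connected complexes}, J. Pure Appl. Algebra 32 (1984).
\bibitem{Dah} F.~Dahmani, \emph{Accidental parabolics and relatively hyperbolic groups}, Israel J. Math. 153 (2006).
\bibitem{Dcomb} F.~Dahmani, \emph{Combination of convergence groups}, Geom. Topol. 7 (2003).
\bibitem{Del} T.~Delzant, \emph{L'image d'un groupe dans un groupe hyperbolique}, Comment. Math. Helv. 70 (1995).
\bibitem{DS1} C.~Dru\c{t}u, M.~Sapir, \emph{Tree-graded spaces and asymptotic cones of groups}, Topology 44 (2005).
\bibitem{DS2} C.~Dru\c{t}u, M.~Sapir, \emph{Groups acting on tree-graded spaces and splittings of relatively hyperbolic groups}, Adv. Math. 217 (2008).
\bibitem{Fri} A.~H.~Frink, \emph{Distance functions and the metrization problem}, Bull. Amer. Math. Soc. 43 (1937).
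\bibitem{Gro} M.~Gromov, \emph{Hyperbolic groups}, in Essays in group theory, Springer, 1987.
\bibitem{Groves} D.~Groves, \emph{Limit groups for relatively hyperbolic groups, II}, Geom. Topol. 9 (2005).
\bibitem{GH} D.~Groves, M.~Hull, \emph{Homomorphisms to acylindrically hyperbolic groups I}, Trans. Amer. Math. Soc. 372 (2019).
\bibitem{GM} D.~Groves, J.~Manning, \emph{Dehn filling in relatively hyperbolic groups}, Israel J. Math. 168 (2008).
\bibitem{HRW} X.~H.~Han, Z.~Rao, J.~Wan, \emph{Counting surface subgroups in cusped hyperbolic 3-manifolds}, arXiv:2602.20098.
\bibitem{Hru} G.~C.~Hruska, \emph{Relative hyperbolicity and relative quasiconvexity for countable groups}, Algebr. Geom. Topol. 10 (2010).
\bibitem{KM} J.~Kahn, V.~Markovic, \emph{Counting essential surfaces in a closed hyperbolic three-manifold}, Geom. Topol. 16 (2012).
\bibitem{La1} N.~Lazarovich, \emph{Volume vs. complexity of hyperbolic groups}, arXiv:2107.13250.
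\bibitem{La2} N.~Lazarovich, \emph{Finite index rigidity of hyperbolic groups}, arXiv:2302.04484.
\bibitem{LRS} N.~Lazarovich, G.~Rahamim, A.~Sisto, \emph{Finite index rigidity of relatively hyperbolic groups}, arXiv:2509.04323.
\bibitem{LS} R.~Lyndon, P.~Schupp, \emph{Combinatorial group theory}, Springer, 1977.
\bibitem{Mas} J.~Masters, \emph{Counting immersed surfaces in hyperbolic 3-manifolds}, Algebr. Geom. Topol. 5 (2005).
\bibitem{MP} T.~M\"uller, J.-C.~Puchta, \emph{Character theory of symmetric groups and subgroup growth of surface groups}, J. London Math. Soc. 66 (2002).
\bibitem{Os1} D.~Osin, \emph{Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems}, Mem. Amer. Math. Soc. 179 (2006).
\bibitem{Os2} D.~Osin, \emph{Acylindrically hyperbolic groups}, Trans. Amer. Math. Soc. 368 (2016).
\bibitem{PSZ} H.~Petyt, D.~Spriano, A.~Zalloum, \emph{Stable cylinders and fine structures for hyperbolic groups and curve graphs}, arXiv:2501.13600.
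\bibitem{Rips} E.~Rips, \emph{Subgroups of small cancellation groups}, Bull. London Math. Soc. 14 (1982).
\bibitem{RS} E.~Rips, Z.~Sela, \emph{Canonical representatives and equations in hyperbolic groups}, Invent. Math. 120 (1995).
\bibitem{Sela} Z.~Sela, \emph{Diophantine geometry over groups VII}, Proc. London Math. Soc. 99 (2009).
\bibitem{Thur} W.~Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, \S8.8.
\bibitem{WR} R.~Weidmann, C.~Reinfeldt, \emph{Makanin--Razborov diagrams for hyperbolic groups}, Ann. Math. Blaise Pascal 26 (2019).
\bibitem{WW} R.~Weidmann, T.~Weller, \emph{Foldings in relatively hyperbolic groups}, arXiv:2403.17686.
\end{thebibliography}}

\end{document}
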